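\documentclass{amsart}
\usepackage{amssymb,tikz-cd,hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\QQuad}{\mathcal{Q}\mathrm{uad}}
\newcommand{\Form}{\mathcal{F}\mathrm{orm}}
\newcommand{\MMod}{\mathcal{M}\mathrm{od}}
\newcommand{\LLie}{\mathcal{L}\mathrm{ie}}
\newcommand{\AAlg}{\mathcal{A}\mathrm{lg}}
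\newcommand{\Seq}{\mathcal{S}\mathrm{eq}}
\newcommand{\fAlg}{\mathfrak{Alg}}
\newcommand{\CL}{\mathrm{C}^{\mathrm{L}}}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\SPAN}{SPAN}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\ALG}{ALG}
\DeclareMathOperator{\Bim}{Bim}
\DeclareMathOperator{\Isot}{Isot}
\DeclareMathOperator{\Heis}{Heis}
\DeclareMathOperator{\CE}{CE}
\DeclareMathOperator{\Gr}{Gr}

\title[Linear BV Quantization of Iterated Correspondences]{Linear Batalin-Vilkovisky Quantization\\ of Iterated Correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gwilliam and Haugseng realized linear Batalin-Vilkovisky (BV) quantization in characteristic zero as a symmetric monoidal functor of $\infty$-categories. We extend it to a symmetric monoidal functor of $(\infty,n+1)$-categories, from iterated isotropic correspondences to the Morita category of $\E_n$-algebras, for every $n$ and over any commutative ring spectrum. The main step identifies isotropic correspondences with the higher Morita category of quadratic modules; this proves the additivity conjecture of Gwilliam and Haugseng, and quantizes linear AKSZ theories as extended field theories. In characteristic zero we also determine exactly when the quantization of a perfect symplectic module over a bounded base is invertible.
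\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Quantization is supposed to turn phase spaces into algebras and boundary conditions into modules. Our goal is to show that for linear phase spaces this can be done coherently, in every codimension and over any base.

The example to keep in mind is a symplectic vector space $T$, where one sees three layers of structure:
\begin{enumerate}
\item The space $T$ has a Weyl algebra, which deforms $\Sym(T^\vee)$.
\item A Lagrangian correspondence $T_0\leftarrow N\to T_1$ gives a bimodule between Weyl algebras, which deforms $\Sym(N^\vee)$.
\item Composition of correspondences ought to match the relative tensor product of bimodules, provided both are derived.
\end{enumerate}
For an $(n-1)$-shifted form one expects instead an $\E_n$-algebra, such as the Weyl $n$-algebra of \cite{Mar}, together with $n$ layers of correspondences and bimodules.

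The case $n=0$ is linear BV quantization (see \cite{CG} for its role in field theory). The main theorem of Gwilliam and Haugseng \cite{GH} makes it a symmetric monoidal functor
\[ \Q\colon \QQuad_1(A)\to\AAlg_{\E_0}(A) \]
on modules with a symmetric pairing of degree $1$, where $A$ is a commutative differential graded algebra over a field $k$ of characteristic zero. For $n>0$ they conjecture that $\E_n$-algebras in $\QQuad_1$ are $(1-n)$-shifted quadratic modules. They also predict a functor from linear Lagrangian correspondences to the higher Morita category $\fAlg_n(\QQuad_1(A))$; see \cite[\S1.3]{GH}.

We prove both statements, the second in a stronger form, and we remove the hypothesis on the characteristic. The results are stated in \S\ref{ss:main}. We describe the application to field theories in \S\ref{ss:aksz}, and our results on determinant-type behaviour in \S\ref{ss:inv}.

\subsection{Our Main Results}\label{ss:main}

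Let $\cC$ be a stable presentably symmetric monoidal $\infty$-category with unit $\one$, for instance modules over a commutative ring spectrum or quasi-coherent sheaves on a derived stack. An object of $\QQuad_1(\cC)$ is a pair $(V,\omega\colon\Sym^2V\to\one[1])$, and the tensor product is the orthogonal sum.

We write $\Isot_n(\cC)$ for the symmetric monoidal $(\infty,n+1)$-category in which
\begin{itemize}
\item objects are $T\in\cC$ with a skew-symmetric form valued in $\one[n-1]$,
\item $1$-morphisms (for $n\geq1$) are \emph{isotropic correspondences}: spans $T_0\leftarrow N\to T_1$ with a homotopy between the two induced forms on $N$,
\item $i$-morphisms for $i\leq n$ are iterated isotropic correspondences,
\item $(n+1)$-morphisms are maps between $n$-fold correspondences.
\end{itemize}
See Definition~\ref{def:isot}. No finiteness or non-degeneracy is required, and $\Isot_0(\cC)\simeq\QQuad_1(\cC)$. Finally, let $\one\{\hbar\}$ be the free commutative algebra in graded objects $\Gr(\cC)$ on a generator of weight $2$.

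\begin{mainthm}\label{thm:A}
For every $\cC$ as above and every $n\geq0$ we have the following, naturally in $\cC$.
\begin{enumerate}
\item[(i)] There is a symmetric monoidal functor $\Q_\hbar\colon\QQuad_1(\cC)\to\MMod_{\one\{\hbar\}}(\Gr(\cC))$ that preserves sifted colimits. The weight $2$ part of $\Q_\hbar(V,\omega)$ is $\fib(\omega)$, and its specialization to $\hbar=0$ is $\Sym(V)$.
\item[(ii)] Specializing to $\hbar=1$ gives a symmetric monoidal functor $\Q\colon\QQuad_1(\cC)\to\AAlg_{\E_0}(\cC)$. For $\cC=\MMod(A)$ in characteristic zero, this is the functor of \cite{GH}.
\item[(iii)] There is an equivalence of symmetric monoidal $(\infty,n+1)$-categories
\[ \Isot_n(\cC)\simeq\fAlg_n(\QQuad_1(\cC)). \]
Hence $\Q$ induces a symmetric monoidal functor
\[ \Q_n\colon\Isot_n(\cC)\to\fAlg_n(\AAlg_{\E_0}(\cC)). \]
\end{enumerate}
\end{mainthm}

The idea behind all three parts is to let the target of the pairing vary. Triples $(V,L,\omega\colon\Sym^2V\to L)$ form an $\infty$-category in which the orthogonal sum is replaced by the \emph{Cartesian} product, and in such a setting the bar construction is invertible. This also settles the conjecture of \cite[\S1.3]{GH}, including its assertion about Lie algebras.

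\begin{mainthm}\label{thm:B}
There is a natural symmetric monoidal equivalence
\[ \AAlg_{\E_n}(\QQuad_1(\cC))\simeq\QQuad_{1-n}(\cC), \]
which is the identity on underlying objects of $\cC$. For a derived stack $X$ over $k$, the composite
\[ \QQuad_{1-n}(X)\simeq\AAlg_{\E_n}(\QQuad_1(X))\to\AAlg_{\E_n}(\LLie_1(X))\simeq\LLie_{1-n}(X) \]
is the $(1-n)$-shifted Heisenberg Lie algebra. Thus on objects $\Q_n$ is the $\E_n$-enveloping algebra of this Lie algebra, in the sense of \cite[\S2.7]{GH}, with its central element set to $1$.
\end{mainthm}

\begin{remark}
Theorem~\ref{thm:B} is a linear relative of the Poisson additivity theorem of Rozenblyum and Safronov \cite{Saf}, which we do not use. Our proof of Theorem~\ref{thm:A}(iii) extends to bimodules an argument of To\"en for monoids in Lie algebras (\cite[Lemma 5.3]{To}, \cite[\S2.7]{GH}). Its closest precedents are the identification of \emph{coCartesian} Morita categories with cospans in \cite{HMS}, and Matsuoka's Koszul duality for Morita categories in a filtered setting \cite{Mat}.
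\end{remark}

\begin{remark}
Knudsen \cite{Kn} constructs $\E_n$-enveloping algebras of spectral Lie algebras in the generality of Theorem~\ref{thm:A}, and Etingof \cite{Et} studies Weyl algebras in abelian tensor categories. Our construction of $\Q_\hbar$ needs no Lie operad. Note that $\Sym$ always means the free $\E_\infty$-algebra, which differs from the polynomial algebra outside characteristic zero. We do not construct an analogue of the Beilinson-Drinfeld structure of \cite{GH} in that case.
\end{remark}

\subsection{Quantization of Linear AKSZ Theories}\label{ss:aksz}

Lagrangian correspondences are isotropic correspondences that satisfy a non-degeneracy condition. The functor predicted in \cite{GH} is therefore a restriction of the equivalence in Theorem~\ref{thm:A}(iii). As expected there, it takes duals on objects and $1$-morphisms (Remark~\ref{rk:duals}).

Calaque, Haugseng and Scheimbauer \cite{CHS} have constructed classical AKSZ theories as extended field theories. Using their work we obtain in Corollary~\ref{cor:aksz}, for every $A$-module $T$ with an $(n-1)$-shifted form, symmetric monoidal functors
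\[ \mathrm{Bord}^{\mathrm{or}}_{0,n}\longrightarrow\Isot_n(A)\xrightarrow{\ \Q_n\ }\fAlg_n(\AAlg_{\E_0}(A)). \]
Factorization homology already attaches a field theory to a single $\E_n$-algebra \cite{Sch}, and it has been used to quantize mapping stacks with non-linear targets in \cite{FGK}. The new feature here is that the quantum theory is the image of the classical one under a functor independent of $T$. The same functor therefore quantizes all linear boundary conditions and defects.

\subsection{Invertibility in Families}\label{ss:inv}

Let $A$ be connective over $k$, and let $(V,\omega)\in\QQuad_1(A)$ be \emph{perfect symplectic}: $V$ is perfect and $V\to V^\vee[1]$ is an equivalence. In \cite[\S\S4.2--4.4]{GH} the module $\Q(V)$ is shown to be invertible when $A$ is Artinian, or when $V$ is the shifted cotangent bundle of a graded vector bundle. An example there shows that this fails in general, and the case of symplectic vector bundles is left open. For $x\in\Spec H^0A$ put
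\[ m_V(x)=\sum_{i\text{ odd}}i\cdot\dim H^i(V\otimes_A\kappa(x)). \]

\begin{mainthm}\label{thm:C}
Let $(V,\omega)$ be perfect symplectic over a connective $k$-algebra $A$.
\begin{enumerate}
\item[(i)] The function $m_V$ is lower semicontinuous.
\item[(ii)] Suppose $A$ has bounded cohomology. Then $\Q(V)$ is invertible if and only if it is perfect, if and only if $m_V$ is locally constant.
\item[(iii)] If $V$ is a graded vector bundle, then it is locally a shifted cotangent bundle and $\Q(V)$ is invertible. No boundedness is needed here.
\end{enumerate}
\end{mainthm}

These statements are local, so they apply to derived Artin stacks. Example~\ref{ex:unbounded} shows that boundedness cannot be dropped from (ii).

\subsection{Notations and Conventions}

We use the language of \cite{HA}. Throughout, $\cC$ is a stable presentably symmetric monoidal $\infty$-category, and naturality in $\cC$ refers to symmetric monoidal functors that preserve colimits. We set $\Sym^rV=(V^{\otimes r})_{h\Sigma_r}$. The letter $A$ always denotes a commutative differential graded algebra over a field $k$ of characteristic zero, graded cohomologically. We abbreviate $\QQuad_s(\MMod(A))$ to $\QQuad_s(A)$, and so on. As in \cite{GH}, an object of $\LLie_s(A)$ is a module $Y$ with a Lie algebra structure on $Y[-s]$, and $\CL$ denotes the Chevalley-Eilenberg chains of a $1$-shifted Lie algebra. ``Realization'' means geometric realization of a simplicial object.

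\section{Bimodules and Spans}\label{sec:bar}

In this section we show that, for a class of $\infty$-categories close to stable ones, the Morita category for the Cartesian product is a category of spans.

\subsection{Two Higher Categories}\label{ss:two}

We first recall iterated spans from \cite{Hspan}. Let $\mathrm{Tw}_m$ be the poset of pairs $(i,j)$ with $0\le i\le j\le m$, with an arrow $(i,j)\to(i',j')$ when $i\le i'\le j'\le j$.

\begin{defn}
If $\cD$ has pullbacks, $\SPAN(\cD)_m\subseteq\Fun(\mathrm{Tw}_m,\cD)$ is the full subcategory of those $Z$ with $Z(i,l)\xrightarrow{\sim}Z(i,j)\times_{Z(j,j)}Z(j,l)$ for all $i<j<l$. Iterating $n$ times gives $\SPAN_n(\cD)\colon(\Delta^{\op})^n\to\mathrm{Cat}_\infty$.
\end{defn}

If $\cD$ is symmetric monoidal and $\otimes\colon\cD\times\cD\to\cD$ preserves pullbacks, this is a diagram of symmetric monoidal $\infty$-categories for the pointwise tensor product.

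Next we recall the Morita category of \cite{Hmor}, in the inductive form of \cite{Hrem}. Objects of $\Delta_{/[m]}$ are sequences $\sigma=(i_0\le\dots\le i_q)$ in $[m]$. For an $\infty$-operad $\cO$, let $\Bim_m(\cO)$ denote the $\Delta^{\op}_{/[m]}$-algebras in $\cO$. Such an algebra $X$ consists of associative algebras $X(i,i)$, bimodules $X(i,j)$ for $i<j$, and coherent composition maps. The pointwise structure of \cite[\S3.2.4]{HA} makes $\Bim_m$ a limit-preserving endofunctor of $\infty$-operads.

If $\cO=\cD^\times$ is Cartesian, so is $\Bim_m(\cO)$. Its objects are then the \emph{monoids}: the functors $X\colon\Delta^{\op}_{/[m]}\to\cD$ with
\[ X(i_0,\dots,i_q)\xrightarrow{\sim}\prod_{t=1}^qX(i_{t-1},i_t)\qquad(q\geq0). \]

\begin{defn}
Let $\cM$ be a symmetric monoidal $\infty$-category with realizations, preserved by $\otimes$ in each variable. Then $\ALG(\cM)_m\subseteq\Bim_m(\cM)$ is the full subcategory of \emph{composite} algebras, those for which
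\[ X(i,j)\otimes_{X(j,j)}X(j,l)\to X(i,l) \]
is an equivalence for all $i<j<l$. It satisfies the same hypotheses as $\cM$, with pointwise tensor products and realizations. Iterating $n$ times gives $\ALG_n(\cM)$.
\end{defn}

Both $\SPAN_n(\cD)$ and $\ALG_n(\cM)$ are $n$-uple category objects in $\infty$-categories. We write $\Span_n(\cD)$ and $\fAlg_n(\cM)$ for their underlying $(\infty,n+1)$-categories. Passing to these preserves finite products, and hence symmetric monoidal structures.

\subsection{The Bar Construction for Bimodules}

\begin{defn}
An $\infty$-category $\cD$ is \emph{admissible} if it is pointed, has finite limits and realizations, and has a conservative functor preserving both to a stable $\infty$-category with realizations. A functor between such $\infty$-categories is \emph{admissible} if it preserves finite limits and realizations.
\end{defn}

We use three facts about an admissible $\cD$:
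\begin{enumerate}
\item[(a)] Realizations commute with finite limits.
\item[(b)] A map from $Y\to Z$ to $Y'\to Z'$ that is an equivalence on targets and on fibres is an equivalence on sources.
\item[(c)] The simplicial object $[q]\mapsto Y^{q+1}$ has realization $0$.
\end{enumerate}
The first two can be checked in the stable category. The third holds because this is the \v{C}ech nerve of the map $Y\to0$, which has a section.

\begin{thm}\label{thm:bar}
If $\cD$ is admissible, the formula
\[ (\Omega Z)(i_0,\dots,i_q)=\fib\Big(Z(i_0,i_q)\to\prod_{t=0}^qZ(i_t,i_t)\Big) \]
defines an equivalence of simplicial $\infty$-categories $\SPAN(\cD)\to\ALG(\cD^\times)$. Iterating it gives an equivalence
\[ \Omega^n\colon\SPAN_n(\cD)\xrightarrow{\sim}\ALG_n(\cD^\times). \]
These equivalences are natural for admissible functors.
\end{thm}

The proof passes through an intermediate diagram shape. Let $P_m$ be the poset of non-empty subsets of $[m]$, with an arrow $S\to S'$ when $S\supseteq S'$. Taking images is a functor $\im\colon\Delta^{\op}_{/[m]}\to P_m$. It is a coCartesian fibration, where pushing forward to $S'$ deletes the entries not in $S'$, and its fibre over $S$ is $(\Delta^{\op})^S$. Left Kan extension along $\im$ is therefore the multisimplicial realization
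\[ (BX)(S)=\operatorname*{colim}_{\im\sigma=S}X(\sigma). \]

Call $X\colon\Delta^{\op}_{/[m]}\to\cD$ \emph{reduced} if it vanishes on the vertices $(i)$. Every monoid is reduced. Right Kan extension from the discrete full subcategory of vertices is given by products over the vertices of $\sigma$. Hence the inclusion of the reduced functors has the right adjoint
\begin{equation}\label{eq:corefl}
X\longmapsto\Big(\sigma\mapsto\fib\big(X(\sigma)\to\textstyle\prod_tX(i_t)\big)\Big).
\end{equation}
On reduced functors, $B$ thus has a right adjoint $R$, given by
\[ (RY)(\sigma)=\fib\Big(Y(\im\sigma)\to\prod_{t=0}^qY(i_t)\Big). \]
Here and below we omit the braces from subsets.

\begin{lemma}\label{lem:counit}
The functor $R$ is fully faithful.
\end{lemma}

\begin{proof}
By (a), $(BRY)(S)$ is the fibre of $Y(S)\to\prod_{s\in S}|Y(s)^{\bullet+1}|$. The target vanishes by (c), so the counit is an equivalence.
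\end{proof}

\begin{lemma}\label{lem:unit}
If $X$ is a monoid, the unit $X\to RBX$ is an equivalence.
\end{lemma}

\begin{proof}
Consider first the constant sequences with value $s$. On these $X$ is a monoid object $X_\bullet$, and $RBX$ is the \v{C}ech nerve of $0\to|X_\bullet|$. It suffices to show that $X_1\to0\times_{|X_\bullet|}0$ is an equivalence. The last face maps give a simplicial map $X_{\bullet+1}\to X_\bullet$ whose fibre is constant with value $X_1$. The extra degeneracy gives $|X_{\bullet+1}|\simeq X_0\simeq0$. The claim now follows from (a).

Next fix $S$. The strictly increasing sequence $\bar\sigma$ with image $S$ is initial in the fibre over $S$. For $\sigma$ in this fibre let $\sigma_s$ be the subsequence of entries equal to $s$, and for any reduced $X'$ put
\[ K_{X'}(\sigma)=\fib\Big(X'(\sigma)\to\prod_{s\in S}X'(\sigma_s)\Big). \]
Note that $K_{X'}(\bar\sigma)\simeq X'(\bar\sigma)$. The functor $K_{X'}$ is constant on the fibre in two cases:
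\begin{itemize}
\item If $X'$ is a monoid, $K_{X'}(\sigma)$ is the product of the $X'(i_{t-1},i_t)$ with $i_{t-1}<i_t$. The degeneracy identifies these edges with the consecutive edges of $\bar\sigma$.
\item If $X'=RY$, interchanging fibres gives $K_{X'}(\sigma)\simeq\fib(Y(S)\to\prod_sY(s))$, naturally in $\sigma$.
\end{itemize}

Take the colimit of the fibre sequence defining $K_X$. By (a) we get a fibre sequence
\[ X(\bar\sigma)\to(BX)(S)\to\prod_{s\in S}(BX)(s), \]
which says that the unit is an equivalence at $\bar\sigma$. By constancy, $K_X(\sigma)\to K_{RBX}(\sigma)$ is then an equivalence for every $\sigma$. The unit is an equivalence at each $\sigma_s$ by the first paragraph, so it is an equivalence at $\sigma$ by (b).
\end{proof}

\begin{lemma}\label{lem:image}
For $Y\colon P_m\to\cD$, the functor $RY$ is a composite monoid if and only if for every $S=\{s_0<\dots<s_r\}$ with $r\geq 2$ both of the following maps are equivalences:
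\begin{align}
Y(S)&\to Y(s_0,s_1)\times_{Y(s_1)}\dots\times_{Y(s_{r-1})}Y(s_{r-1},s_r),\label{eq:seg}\\
Y(S)&\to Y(s_0,s_r).\label{eq:ends}
\end{align}
\end{lemma}

\begin{proof}
The Segal map of $RY$ at $\sigma$ is the map on fibres over $\prod_tY(i_t)$ induced by
\[ Y(\im\sigma)\to Y(i_0,i_1)\times_{Y(i_1)}\dots\times_{Y(i_{q-1})}Y(i_{q-1},i_q). \]
Factors with $i_{t-1}=i_t$ can be cancelled. So by (b), $RY$ is a monoid exactly when the maps \eqref{eq:seg} are equivalences. Assume that they are.

The relative tensor product for $i<j<l$ is the realization of $(RY)(i,j,\dots,j,l)$. By (a) and (c) it is $\fib(Y(i,j,l)\to Y(i)\times Y(l))$. By (b), its map to $(RY)(i,l)$ is an equivalence if and only if $Y(i,j,l)\to Y(i,l)$ is one. This is \eqref{eq:ends} for $r=2$. The general case follows, because by \eqref{eq:seg} the map deleting an interior element of $S$ is a base change of such a map.
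\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bar}]
The functor $e\colon P_m\to\mathrm{Tw}_m$, $S\mapsto(\min S,\max S)$, has a fully faithful left adjoint, taking $(i,j)$ to the interval from $i$ to $j$. So $e$ is a localization, and $e^*$ identifies $\Fun(\mathrm{Tw}_m,\cD)$ with the functors for which the maps \eqref{eq:ends} are equivalences. Condition \eqref{eq:seg} for $e^*Z$ says that $Z\in\SPAN(\cD)_m$. The three lemmas therefore show that $\Omega=Re^*$ is an equivalence $\SPAN(\cD)_m\to\ALG(\cD^\times)_m$.

The functor $\Omega$ is restriction along $e\circ\im$, which is natural in $[m]$, followed by the right adjoint \eqref{eq:corefl}. The formula for this adjoint shows that its Beck-Chevalley maps are equivalences, both for restriction along $\Delta_{/[m']}\to\Delta_{/[m]}$ and for admissible functors. Thus $\Omega$ is natural in $[m]$ and in $\cD$.

Finally, by (a) the subcategory $\SPAN(\cD)_m$ is closed under finite limits and realizations in $\Fun(\mathrm{Tw}_m,\cD)$. It is therefore admissible, as are the simplicial structure maps. Since the tensor product of $\ALG(\cD^\times)_m$ is again Cartesian, we may iterate.
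\end{proof}

\section{Additivity and the Heisenberg Functor}\label{sec:add}

The orthogonal sum is not a Cartesian product, so Theorem~\ref{thm:bar} does not apply directly to quadratic modules. In this section we realize them as a fibre of an admissible functor and deduce Theorem~\ref{thm:B}.

\subsection{Quadratic Modules with Varying Coefficients}

\begin{defn}
Let $\Form(\cC)$ be the pullback of the source functor $\Fun(\Delta^1,\cC)\to\cC$ along $\Sym^2\colon\cC\to\cC$. Its objects are triples $(V,L,\omega\colon\Sym^2V\to L)$. We write $v$ and $p$ for the functors taking a triple to $V$ and to $L$.
\end{defn}

\begin{lemma}\label{lem:form}
The $\infty$-category $\Form(\cC)$ is pointed and has limits and sifted colimits. The functor $(v,p)\colon\Form(\cC)\to\cC\times\cC$ preserves these and is conservative, so $\Form(\cC)$ and $p$ are admissible. Moreover, $p$ is a coCartesian fibration, and a morphism is coCartesian if and only if $v$ inverts it.
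\end{lemma}

\begin{proof}
The space of maps from $(V,L,\omega)$ to $(V',L',\omega')$ is
\[ \Map(V,V')\times_{\Map(\Sym^2V,L')}\Map(L,L'). \]
Each of the three terms takes componentwise limits in the target to limits. Each also takes componentwise sifted colimits in the source to limits, since $\Sym^2$ preserves sifted colimits. The same formula shows that $(0,0,0)$ is a zero object, and that $(V,L,\omega)\to(V,L',g\omega)$ is a coCartesian lift of $g\colon L\to L'$. Conservativity is clear.
\end{proof}

In particular $p$ preserves products, and products of coCartesian morphisms are coCartesian. So $\Form(\cC)^\times\to\cC^\times$ is a coCartesian fibration of $\infty$-operads. Since $\cC$ is stable, each $L\in\cC$ is a commutative monoid in a unique way.

\begin{defn}\label{def:quad}
The symmetric monoidal $\infty$-category $\QQuad(\cC;L)$ is the pullback of $\infty$-operads
\[
\begin{tikzcd}
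\QQuad(\cC;L)\arrow{r}{\iota}\arrow{d}&\Form(\cC)^\times\arrow{d}{p}\\
\mathrm{Comm}\arrow{r}{L}&\cC^\times.
\end{tikzcd}
\]
We let $\QQuad_s(\cC)$ consist of objects $Y$ with a map $\Sym^2(Y[1-s])\to\one[2-s]$. Thus $\QQuad_s(\cC)\simeq\QQuad(\cC;\one[2-s])$ via $Y\mapsto Y[1-s]$.
\end{defn}

The tensor product is the orthogonal sum, and $\iota$ is lax symmetric monoidal. Pullbacks and sifted colimits in $\QQuad(\cC;L)$ are computed in $\Form(\cC)$, because their indexing categories are weakly contractible. Hence $v\colon\QQuad(\cC;L)\to\cC^\times$ is a conservative symmetric monoidal functor that preserves them. It follows that both constructions of \S\ref{ss:two} apply to $\QQuad(\cC;L)$.

Since $\Lambda^2Y\simeq\Sym^2(Y[1])[-2]$, our $\QQuad_s(A)$ is the $\infty$-category defined in \cite[\S3.1]{GH}. We take this formula as the definition of $\Lambda^2$ in general.

\begin{defn}\label{def:isot}
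We set $\Isot_n(\cC)=\Span_n(\QQuad(\cC;\one[n+1]))$. An object $(W,\omega)$ is the same as an object $T=W[-1]$ with a form $\Lambda^2T\to\one[n-1]$.
\end{defn}

\subsection{The Morita Category of Quadratic Modules}

\begin{thm}\label{thm:add}
For $L\in\cC$ and $n\ge0$ there is a natural equivalence of multisimplicial symmetric monoidal $\infty$-categories
\[ \Omega^n\colon\SPAN_n(\QQuad(\cC;L[n]))\xrightarrow{\sim}\ALG_n(\QQuad(\cC;L)). \]
It is compatible via $\iota$ with the equivalence $\Omega^n$ for $\Form(\cC)$.
\end{thm}

\begin{proof}
Theorem~\ref{thm:bar} and Lemma~\ref{lem:form} give a commutative square
\[
\begin{tikzcd}
\SPAN_n(\Form(\cC))\arrow{r}{\Omega^n}[swap]{\sim}\arrow{d}{p}&\ALG_n(\Form(\cC)^\times)\arrow{d}{p}\\
\SPAN_n(\cC)\arrow{r}{\Omega^n}[swap]{\sim}&\ALG_n(\cC^\times).
\end{tikzcd}
\]
In each multidegree $I$, all four tensor products are Cartesian and all four functors preserve products. So this is a square of multisimplicial $\infty$-operads.

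The multidegree $(0,\dots,0)$ is initial in $(\Delta^{\op})^n$. A map from the constant diagram $\mathrm{Comm}$ to either bottom corner is therefore a commutative monoid in that degree. In that degree both corners are equivalent to $\cC$ by the forgetful functor, since products in $\cC$ are coproducts, and $\Omega^n$ becomes the shift $[-n]$. Thus $\Omega^n$ carries the constant span on $L[n]$ to the constant algebra on $L$. It remains to identify the fibres of $p$ over these two points.

Forming diagram categories preserves limits of $\infty$-operads, and $\iota$ preserves and detects pullbacks. So the left fibre is $\SPAN_n(\QQuad(\cC;L[n]))$.

For $I=(m_1,\dots,m_n)$ let $\Bim_I=\Bim_{m_1}\cdots\Bim_{m_n}$. This functor also preserves limits, so $\Bim_I(\QQuad(\cC;L))$ is the fibre of $\Bim_I(\Form(\cC)^\times)\to\Bim_I(\cC^\times)$ over $L$. We must show that an object $X$ of this fibre is composite in each direction exactly when $\iota X$ is.

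A conservative symmetric monoidal functor that preserves realizations preserves and detects this property. Hence $X$ is composite if and only if $vX$ is, and $\iota X$ is composite if and only if both $vX$ and $p\iota X$ are. But $p\iota X$ is the constant algebra on $L$, which is composite because $L\otimes_LL\simeq L$.
\end{proof}

\begin{remark}\label{rk:duals}
Take $L=\one[1]$. The formula for $\Omega$ shows that an object $T$ of $\Isot_n(\cC)$ goes to an $\E_n$-algebra with underlying object $T[1-n]$. A correspondence $T_0\leftarrow N\to T_1$ goes to a bimodule with underlying object $\fib(N\to T_0\oplus T_1)[2-n]$. These are $T^\vee$ if $T$ is symplectic, and $N^\vee$ if $N$ is Lagrangian.
\end{remark}

\subsection{Shifted Heisenberg Lie Algebras}\label{ss:heis}

Objects of $\Form(A)$ are algebras for a coloured operad, with two colours and one commutative binary operation from the first to the second. By the rectification theorem \cite[\S7]{PS}, $\Form(A)$ is thus the localization at the quasi-isomorphisms of the ordinary category of \emph{strict triples} $(V,L,\omega)$, where $V$ and $L$ are cofibrant and $\omega$ is a cochain map.

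A strict triple gives a $1$-shifted Lie algebra $V\oplus L[-1]$, with bracket $\omega$ and with $L[-1]$ central. This construction preserves quasi-isomorphisms and commutes with base change. It therefore defines a functor
\[ \Heis\colon\Form(A)\to\LLie_1(A), \]
natural in $A$. The forgetful functor from $\LLie_1(A)$ is conservative and preserves limits and sifted colimits \cite[\S2.2]{GH}. Hence $\LLie_1(A)$ and $\Heis$ are admissible.

\begin{defn}
The \emph{$s$-shifted Heisenberg functor} $\cH_s$ is the composite
\[ \QQuad_s(A)\simeq\QQuad(A;A[2-s])\xrightarrow{\iota}\Form(A)\xrightarrow{\Heis}\LLie_1(A)\xrightarrow{[s-1]}\LLie_s(A). \]
It takes $(Y,\omega)$ to $Y\oplus A\bc$ with $[x,y]=\omega(x,y)\bc$.
\end{defn}

The Heisenberg functor of \cite{GH} is built differently, through $L_\infty$-algebras. We check in Proposition~\ref{prop:compare} that it agrees with $\cH_1$ as a lax symmetric monoidal functor.

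\begin{proof}[Proof of Theorem~\ref{thm:B}]
In multidegree $(0,\dots,0)$, $\ALG_n(\cM)$ is $\AAlg_{\E_n}(\cM)$ by Dunn-Lurie additivity \cite[Theorem 5.1.2.2]{HA}. The first claim is thus Theorem~\ref{thm:add} in this degree, with $L=\one[1]$. On underlying objects the equivalence is $Y\mapsto Y[n]\mapsto Y$.

By Theorems~\ref{thm:add} and~\ref{thm:bar}, the following diagram commutes, naturally in $A$:
\[
\begin{tikzcd}
\QQuad(A;A[n+1])\arrow{r}{\iota}\arrow{d}{\Omega^n}&\Form(A)\arrow{r}{\Heis}\arrow{d}{\Omega^n}&\LLie_1(A)\arrow{d}{\Omega^n}\\
\AAlg_{\E_n}(\QQuad_1(A))\arrow{r}&\AAlg_{\E_n}(\Form(A))\arrow{r}&\AAlg_{\E_n}(\LLie_1(A)).
\end{tikzcd}
\]
The right vertical map is inverse to the $n$-fold bar construction. The equivalence $\AAlg_{\E_n}(\LLie_1(A))\simeq\LLie_{1-n}(A)$ of \cite[\S2.7]{GH} is that bar construction followed by $[-n]$. So the composite in the theorem is $\cH_{1-n}$. For a derived stack $X$ we take the limit over all $\Spec A\to X$.

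Under this equivalence, the enveloping functor of \cite{GH} is by definition $\AAlg_{\E_n}(\CL)$. Their quantization is $\CL(\cH_1(-))\otimes_{A[\bc]}A$, and it agrees with ours by Proposition~\ref{prop:CEcompare} below. This gives the last claim.
\end{proof}

\section{Linear BV Quantization}\label{sec:quant}

We now construct the quantization in an arbitrary $\cC$. The Chevalley-Eilenberg chains of a Heisenberg algebra should be the fibre of a map of coalgebras $\Sym(V)\to\Sym(L)$. We make sense of this in symmetric sequences, where the relevant limits are finite in each arity. The use of such a setting to control coalgebras goes back to the pro-nilpotent Koszul duality of \cite{FG}.

\subsection{Coalgebras in Symmetric Sequences}

Let $\Seq$ be the $\infty$-category of functors from the groupoid of finite sets to $\cC$, with the Day convolution
\[ (M\otimes N)(S)=\bigoplus_{S=S'\sqcup S''}M(S')\otimes N(S''). \]
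For $V\in\cC$, let $V\ang r$ be $V$ with trivial action in arity $r$, and zero elsewhere. Call $M$ \emph{positive} if $M(\emptyset)\simeq0$. By a \emph{coalgebra} we mean a commutative algebra in $\Seq^{\op}$. The product of coalgebras is their tensor product \cite[Proposition 3.2.4.7]{HA}.

Call a limit in $\Seq$ \emph{tame} if it is preserved by $N\otimes-$ for every $N$. Finite limits are tame, and so are limits of towers that are eventually constant in each arity. If $M$ is positive then $(M^{\otimes r})^{h\Sigma_r}$ is tame, because $\Sigma_r$ freely permutes the non-zero summands of $(N\otimes M^{\otimes r})(S)$.

The usual formulas for free commutative algebras and their pushouts hold in $\Seq^{\op}$ whenever the limits they involve are tame. To see this, take presheaves on $\Seq^{\op}$ in a larger universe, and localize so that the Yoneda embedding preserves the colimits coming from tame limits. These diagrams are closed under tensoring with objects, so the localization is compatible with Day convolution. We obtain a presentably symmetric monoidal $\infty$-category containing $\Seq^{\op}$ as a full symmetric monoidal subcategory, and there the formulas apply.

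In particular, a positive $M$ has a cofree coalgebra
\[ \Gamma(M)=\prod_{r\geq0}(M^{\otimes r})^{h\Sigma_r},\qquad\Gamma(M)(S)\simeq\bigoplus_\pi\bigotimes_{b\in\pi}M(b), \]
where $\pi$ runs over the partitions of $S$ into non-empty blocks. By its universal property $\Gamma$ preserves finite limits. As $M$ is a commutative monoid for $\oplus$, it follows that $\Gamma(M)$ is naturally a commutative algebra in $\Seq$.

\begin{lemma}\label{lem:free}
For $M$ positive, the inclusion $M\to\Gamma(M)$ induces an equivalence of commutative algebras $\Sym(M)\to\Gamma(M)$.
\end{lemma}

\begin{proof}
The $r$-fold multiplication is $\Gamma(M)^{\otimes r}\simeq\Gamma(M^{\oplus r})\to\Gamma(M)$. In arity $S$ its source is a sum over partitions whose blocks carry one of $r$ colours, and the map forgets the colours. The summand $M^{\otimes r}(S)$ corresponds to having exactly one block of each colour. The group $\Sigma_r$ acts freely on these coloured partitions, with quotient the partitions into $r$ blocks. So $\Sym^r(M)$ maps by an equivalence onto the $r$th factor of $\Gamma(M)$.
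\end{proof}

Let $(V,L,\omega)\in\Form(\cC)$. In arity $2$, $\Gamma(V\ang1)$ is $V^{\otimes2}$ with the permutation action. Thus $\omega$ is the same as a map of sequences $\Gamma(V\ang1)\to L\ang2$, and hence the same as a map of coalgebras $\Gamma(V\ang1)\to\Gamma(L\ang2)$.

\begin{defn}
Let $P(V,L,\omega)$ be the pullback of coalgebras $\Gamma(V\ang1)\times_{\Gamma(L\ang2)}\one$. Let $\CE(V,L,\omega)\in\Gr(\cC)$ have weight $r$ part $P(V,L,\omega)(r)_{h\Sigma_r}$.
\end{defn}

\begin{propn}\label{prop:CE}
This pullback exists, and $\CE\colon\Form(\cC)^\times\to\Gr(\cC)^\otimes$ is a symmetric monoidal functor that preserves sifted colimits and is natural in $\cC$. Moreover:
\begin{enumerate}
\item[(i)] $\CE(V,0,0)\simeq\Sym(V)$ as commutative algebras, with $V$ in weight $1$.
\item[(ii)] $\CE(0,L,0)\simeq\Sym(L[-1]_{h\Sigma_2})$ as commutative algebras, with generators in weight $2$.
\item[(iii)] The weight $2$ part of $\CE(V,L,\omega)$ is $\fib(V^{\otimes2}\to L)_{h\Sigma_2}$.
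\end{enumerate}
\end{propn}

\begin{proof}
Consider the cobar construction $\Gamma(V\ang1)\otimes\Gamma(L\ang2)^{\otimes\bullet}$. Its normalized term in degree $q$ is $\Gamma(V\ang1)\otimes\overline\Gamma(L\ang2)^{\otimes q}$, where $\overline\Gamma$ omits arity $0$. This vanishes in arities less than $2q$. So the totalization tower is eventually constant in each arity. Its limit is tame, and therefore computes the pullback $P$.

In each arity, $P$ is thus a finite limit of finite sums of functors $V^{\otimes a}\otimes L^{\otimes b}$. It follows that $P$ preserves sifted colimits and is natural in $\cC$. In arity $2$ only $q=0,1$ contribute, which gives (iii).

As a functor to coalgebras, $P$ preserves finite products, because $\Gamma$ does and limits commute. It is therefore a symmetric monoidal functor $\Form(\cC)^\times\to\Seq$. Taking coinvariants is left Kan extension along the cardinality map, so it is symmetric monoidal and preserves colimits. Finally, $P(V,0,0)\simeq\Gamma(V\ang1)$ and $P(0,L,0)\simeq\Gamma(L[-1]\ang2)$ naturally, so (i) and (ii) follow from Lemma~\ref{lem:free}.
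\end{proof}

\begin{propn}\label{prop:CEcompare}
For $\cC=\MMod(A)$, after forgetting weights, there is a natural equivalence of symmetric monoidal functors $\CE\simeq\CL\circ\Heis$.
\end{propn}

\begin{proof}
It suffices to work naturally in a strict triple $(V,L,\omega)$. Let $K=L[-1]\oplus L$ be the standard acyclic complex mapping onto $L$. Using the strict form of $\Gamma$, let $P'$ be the pullback of strict coalgebras
\[ P'=\Gamma(V\ang1)\times_{\Gamma(L\ang2)}\Gamma(K\ang2). \]
Since $\Gamma(K\ang2)\simeq\one$, there is a natural map of coalgebras $P'\to P$.

If we ignore differentials, $\Gamma(K\ang2)\cong\Gamma(L\ang2)\otimes\Gamma(L[-1]\ang2)$ is a cofree comodule. So the normalized cobar complex, with terms
\[ \Gamma(V\ang1)\otimes\overline\Gamma(L\ang2)^{\otimes q}\otimes\Gamma(K\ang2), \]
is a resolution of $P'$. It has finite length in each arity, and its total complex computes $P$. Hence $P'\simeq P$. Both sides preserve products as functors to coalgebras, so this equivalence is symmetric monoidal.

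The same splitting identifies $P'$ with $\Gamma(V\ang1\oplus L[-1]\ang2)$. For the appropriate sign convention in $K$, its differential is the internal one plus the coderivation determined by $\omega$. Taking coinvariants gives $\Sym(V\oplus L[-1])$ with the Chevalley-Eilenberg differential.
\end{proof}

\subsection{Quantization over an Arbitrary Base}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $G=\iota(0)=(0,\one[1],0)$, a commutative monoid in $\Form(\cC)$. The functor $\iota$ lifts to a lax symmetric monoidal functor
\[ \QQuad_1(\cC)\to\MMod_G(\Form(\cC)) \]
that preserves sifted colimits. Its structure map $\iota x\otimes_G\iota x'\to\iota(x\oplus x')$ becomes the identity of $V\oplus V'$ under $v$, and becomes $L\otimes_LL\to L$ under $p$, where $L=\one[1]$. By Lemma~\ref{lem:form} the lift is symmetric monoidal.

Proposition~\ref{prop:CE}(ii) and the projection $\one_{h\Sigma_2}\to\one$ give an algebra map $\CE(G)\to\one\{\hbar\}$. We define
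\[ \Q_\hbar(x)=\CE(\iota x)\otimes_{\CE(G)}\one\{\hbar\}. \]
This is a composite of symmetric monoidal functors that preserve sifted colimits. By Proposition~\ref{prop:CE}(iii), its weight $2$ part is the pushout of
\[ \fib(\Sym^2V\to\one_{h\Sigma_2}[1])\longleftarrow\one_{h\Sigma_2}\longrightarrow\one, \]
which is $\fib(\omega)$.

Setting $\hbar=0$ gives $\CE(\iota x)\otimes_{\CE(G)}\one\simeq\CE(\iota x\otimes_G0)$. Applying $v$ and $p$ shows that $\iota x\otimes_G0\simeq(V,0,0)$. So this specialization is $\Sym(V)$, which proves (i).

Now forget the weights and base change along the algebra map $\one\{\hbar\}\to\one$ sending $\hbar$ to $1$. The unit of $\QQuad_1(\cC)$ is initial, so the resulting symmetric monoidal functor lifts uniquely to a functor $\Q$ with values in $\AAlg_{\E_0}(\cC)$. Over $A$ we have $\CE(G)\simeq A[\bc]$, and Proposition~\ref{prop:CEcompare} gives
\[ \Q\simeq\CL(\cH_1(-))\otimes_{A[\bc]}A,\qquad\bc\mapsto1. \]
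By \cite[\S\S2.4--2.6]{GH}, the Beilinson-Drinfeld enveloping algebra specializes to $\CL$ when its parameter is set to $1$. With Proposition~\ref{prop:compare}, this identifies $\Q$ with the linear quantization of \cite[\S4]{GH}, and proves (ii).

The equivalence in (iii) is Theorem~\ref{thm:add} for $L=\one[1]$. Since $\Q$ is symmetric monoidal and preserves realizations, it induces a symmetric monoidal functor on $\fAlg_n$. The composite is $\Q_n$.
\end{proof}

\begin{remark}
We may use $\Q_\hbar$ in the last step, to get a deformation of the classical functor $\fAlg_n(\Sym\circ\,v)$. Over $A$ we may also use the functor of \cite[\S4.5]{GH}, which lifts $\Q_n$ to the Morita category of Beilinson-Drinfeld algebras.
\end{remark}

\subsection{Linear AKSZ Theories}

A \emph{pre-oriented} derived stack is a stack $\Sigma$ with a linear map $\cO(\Sigma)\to k$. We use the theorem of \cite{CHS} that taking homotopy types and fundamental classes defines a symmetric monoidal functor from the oriented bordism $(\infty,n)$-category $\mathrm{Bord}^{\mathrm{or}}_{0,n}$ to iterated cospans of pre-oriented stacks under disjoint union.

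\begin{cor}\label{cor:aksz}
Let $T$ be an $A$-module with a form $\Lambda^2T\to A[n-1]$. Then $M\mapsto C^*(M;k)\otimes T$, with the transgressed form, is a symmetric monoidal functor $\mathrm{Bord}^{\mathrm{or}}_{0,n}\to\Isot_n(A)$. Its composite with $\Q_n$ is an oriented extended field theory whose value on a positive point is $\Q_n(T)$.
\end{cor}

\begin{proof}
Put $W=T[1]$ and $L=A[n+1]$, with form $\omega\colon\Sym^2W\to L$. Consider triples $(C,N,\phi)$, where $C$ is a commutative $k$-algebra and $\phi\colon C\to N$ is a map of $k$-modules. Send such a triple to the object of $\Form(A)$ given by
\[ \Sym^2(C\otimes W)\to\Sym^2C\otimes\Sym^2W\to C\otimes L\xrightarrow{\phi\otimes L}N\otimes L. \]
This functor preserves finite limits and covers $N\mapsto N\otimes L$. Take fibres over $k$ and $L$ as in Definition~\ref{def:quad}. We obtain a symmetric monoidal functor, preserving pullbacks, from algebras with a linear functional to $\QQuad(A;L)$.

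The functor $\Sigma\mapsto\cO(\Sigma)$ takes finite colimits to limits. So iterated cospans of pre-oriented stacks map symmetric monoidally to $\Isot_n(A)$. Now precompose with the functor of \cite{CHS}.
\end{proof}

\section{Invertibility of the Quantization}\label{sec:inv}

In this section we prove Theorem~\ref{thm:C}. For a strict quadratic module, $\Q(V)$ is the complex $(\Sym V,\,d+\triangle)$, where $\triangle$ is the second-order operator defined by $\omega$. Its formation commutes with base change.

\subsection{Two Lemmas}

The first lemma shows that half of the differential of $V$ is invisible to $\Q$. The conjugation in its proof was used for two-term complexes by Rabinovich \cite[\S2]{Rab}, and the final step is the computation of \cite[\S4.2]{GH}.

\begin{lemma}\label{lem:gauss}
Let $C$ be an ordinary commutative $k$-algebra. Let $V$ be a bounded complex of finite free $C$-modules, with a form $\omega$ for which $V\to V^\vee[1]$ is an isomorphism. If $d$ vanishes in odd degrees, then $\Q(V)\simeq C[-m]$, where $m=\sum_{i\text{ odd}}i\cdot\rk V^i$.
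\end{lemma}

\begin{proof}
The form pairs $V^i$ with $V^{-1-i}$. Choose a homogeneous basis $x_a$ of the even part, with dual basis $\xi_a$ of the odd part, so that $\triangle=\sum_a\partial_{x_a}\partial_{\xi_a}$. Write $dx_a=\sum_bs_{ab}\xi_b$. The equation $\omega(d(x_ax_b))=0$ gives $s_{ab}=-s_{ba}$.

The element $\theta=\frac12\sum s_{ab}\xi_a\xi_b$ has degree zero and satisfies $\partial_{\xi_a}\theta=dx_a$. It is nilpotent because the $\xi_a$ are odd. Since it does not involve the $x_a$,
\[ \triangle(e^\theta f)=e^\theta\Big(\triangle f+\sum_a(dx_a)\,\partial_{x_a}f\Big)=e^\theta(\triangle+d)f. \]
So multiplication by $e^\theta$ is an isomorphism from $\Q(V)$ to $(\Sym V,\triangle)$. The latter is the tensor product of the complexes $C[x_a]\xi_a\to C[x_a]$ given by differentiation. Each of these is homotopy equivalent to $C\xi_a$.
\end{proof}

Over a field, $V$ is equivalent to its cohomology. Hence for perfect symplectic $V$ the lemma gives
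\begin{equation}\label{eq:fibre}
\Q(V)\otimes_A\kappa(x)\simeq\kappa(x)[-m_V(x)].
\end{equation}

\begin{lemma}\label{lem:nil}
Let $A$ be connective with bounded cohomology, let $J\subseteq H^0A$ be a nilpotent ideal, and put $C=H^0A/J$. If $M$ is any $A$-module with $C\otimes_AM\simeq C$, then $M\simeq A$.
\end{lemma}

\begin{proof}
Let $I=\fib(A\to C)$. The Postnikov and $J$-adic filtrations show that $A$ and $I$ are finite extensions of modules $N[j]$, with $j\geq0$ and $N$ an ordinary $C$-module. For these, $N\otimes_AM\simeq N\otimes_C(C\otimes_AM)\simeq N$. So $I\otimes_AM$ is connective, and $1\in C$ lifts to a map $A\to M$. Its cofibre $M'$ satisfies $C\otimes_AM'\simeq0$, and then the filtration of $A$ gives $M'\simeq0$.
\end{proof}

\subsection{The Criterion}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
(i) Fix $x$. After localizing, $H^0A\otimes_AV$ is represented by a bounded complex $E$ of finite free modules whose differential vanishes at $x$. The form is represented by a cochain map on $\Sym^2E$. Its adjoint $E\to E^\vee[1]$ is an isomorphism at $x$, so after localizing further it is an isomorphism.

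Let $r_i(y)$ be the rank of $d\colon E^i\to E^{i+1}$ at a point $y$. Self-duality gives $r_i=r_{-2-i}$. Averaging over the involution $i\mapsto-2-i$ yields
\[ \sum_{i\text{ odd}}i\,r_i=-\sum_{i\text{ odd}}r_i,\qquad\sum_{i\text{ odd}}i\,r_{i-1}=\sum_{j\text{ even}}(j+1)r_j=0. \]
The cohomology at $y$ has dimension $\rk E^i-r_i(y)-r_{i-1}(y)$ in degree $i$. Therefore
\begin{equation}\label{eq:jump}
m_V(y)=m_V(x)+\sum_{i\text{ odd}}r_i(y)\geq m_V(x).
\end{equation}

(ii) Invertible modules are perfect. If $\Q(V)$ is perfect, the set of points where its fibre has cohomology in a given degree is closed. By \eqref{eq:fibre}, the finitely many level sets of $m_V$ are then closed, so $m_V$ is locally constant.

Conversely, suppose $m_V$ is locally constant. Invertibility is a Zariski-local condition, so we may assume that we are in the situation of (i) and that $m_V$ is constant. By \eqref{eq:jump}, the matrix entries of $d$ in odd degrees vanish at every point. There are finitely many of them, so they generate a nilpotent ideal $J$. Lemma~\ref{lem:gauss} applies to $E/JE$. Lemma~\ref{lem:nil} then gives $\Q(V)\simeq A[-m_V(x)]$.

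(iii) Locally $V\simeq A\otimes E$ for a finite-dimensional graded vector space $E$. The homotopy class of $\omega$ is then the same as a graded symmetric form of degree $1$ on the free $H^*A$-module $H^*A\otimes E$. Every graded automorphism of this module comes from an automorphism of $V$.

Write $\omega=\omega_0+\omega_1$, where on $E\otimes E$ the form $\omega_0$ has values in $H^0A$ and $\omega_1$ has values in $H^{<0}A$. Reducing modulo $H^{<0}A$ shows that $\omega_0$ is non-degenerate. So $\omega_1(a,b)=\omega_0(a,\nu b)$ for a unique operator $\nu$ of degree zero, which is self-adjoint for $\omega_0$. It maps $E^i$ into $H^*A\otimes E^{>i}$, so it is nilpotent.

The binomial series now defines a self-adjoint automorphism $g=(1+\nu)^{1/2}$, and $\omega(a,b)=\omega_0(ga,gb)$. Thus $(V,\omega)\simeq(V,\omega_0)$. The form $\omega_0$ is a perfect pairing over $H^0A$ between the even and odd generators, and a change of basis makes it the evaluation pairing. So $V$ is locally the base change of a shifted cotangent space over $k$, and $\Q(V)$ is invertible by Lemma~\ref{lem:gauss}.
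\end{proof}

\begin{ex}
The criterion allows the cohomology of $V$ to jump. Let $W$ be the complex $k[t]\xrightarrow{t}k[t]$ in degrees $0$ and $1$, and let $V=W\oplus W^\vee[1]$. Then $V$ is non-zero only at the origin, yet $\Q(V)\simeq k[t]$ by Lemma~\ref{lem:gauss}.
\end{ex}

\begin{ex}\label{ex:unbounded}
Let $A=k[u]$ with $|u|=-4$. Let $V$ have basis $x,\xi$ in degrees $2$ and $-3$, with $d\xi=ux$ and $\omega(x,\xi)=1$. This module is perfect symplectic, and $m_V$ is constant because $\Spec H^0A$ is a point. Its quantization is
\[ A[x]\xi\to A[x],\qquad f\xi\mapsto f'+uxf. \]
This map is injective. The even powers of $x$ span a direct summand of its cokernel, with relations $(2j+1)x^{2j}=-ux^{2j+2}$. That summand is $k[u,u^{-1}]$, which is not finitely generated. So $\Q(V)$ is not perfect.
\end{ex}

\appendix

\section{Comparison with the Simplicial Model}

In \cite[\S3]{GH}, quadratic modules are modelled by a symmetric monoidal simplicial category. Its objects are strict pairs $(V,\omega)$, and its morphisms are cochain maps $f$ together with a homotopy $\eta$ between the forms. Let $\QQuad_1'(A)$ be its coherent nerve. The Heisenberg functor $\cH$ of \cite{GH} takes $(V,\omega)$ to the cobar-bar resolution of the Lie algebra $V\oplus A\bc$. On bar constructions, $(f,\eta)$ acts by $\Sym(f)\circ\exp(D_\eta)$, where $D_\eta$ is the coderivation determined by $\eta\colon\Sym^2V\to A\bc$.

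\begin{propn}\label{prop:compare}
There is a symmetric monoidal equivalence $\Phi\colon\QQuad_1'(A)\to\QQuad_1(A)$ over $\MMod(A)$, preserving the homotopy class of each form, and an equivalence of lax symmetric monoidal functors $\cH\simeq\cH_1\circ\Phi$. Both are natural in $A$.
\end{propn}

\begin{proof}
Give $V$ weight $1$ and $\bc$ weight $2$. The differentials, the maps $\Sym(f)\exp(D_\eta)$ and the monoidal structure maps of $\cH$ all preserve weight. So does the quasi-isomorphism $\cH(V,\omega)\to V\oplus A\bc$. The ideal of weight at least $3$ is therefore acyclic, and we may replace $\cH$ by its quotient.

A Lie algebra concentrated in weights $1$ and $2$ is exactly $\Heis$ of a strict triple. For our quotient this triple is $\Psi(V,\omega)=(V,\mathrm{Cyl}(\omega),j)$, where $j$ includes $\Sym^2V$ into the mapping cylinder of $\omega\colon\Sym^2V\to A[1]$. Thus $\cH\simeq\Heis\circ\Psi$ for a lax symmetric monoidal functor $\Psi\colon\QQuad_1'(A)\to\Form(A)$.

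The maps $0\to V$ give a monoidal transformation from the constant functor $\Psi(0)$ to $\Psi$. Under $p$ it becomes the equivalence $A[1]\to\mathrm{Cyl}(\omega)$. By Definition~\ref{def:quad}, $\Psi\simeq\iota\circ\Phi$ for a lax symmetric monoidal functor $\Phi$ over $\MMod(A)$. It is symmetric monoidal because $v$ is conservative.

It remains to see that $\Phi$ is an equivalence. Its source and target are right fibrations over $\MMod(A)$, with fibres $F(V)=\Map(\Sym^2V,A[1])$. Addition in $F(V)$ is orthogonal sum followed by restriction to the diagonal. So $\Phi$ induces a natural additive map $F\to F$. This is the identity on $\pi_0$, since the retraction $\mathrm{Cyl}(\omega)\to A[1]$ takes $j$ to $\omega$.

The fibre of the restriction $F(V\oplus V')\to F(V)\times F(V')$ is $\Map(V\otimes V',A[1])$. It is a direct factor, so $\Phi$ acts as the identity on its $\pi_0$. Replacing $V'$ by its suspensions shows the same for all its homotopy groups. Let $\nabla\colon V\oplus V\to V$ be the sum. The map $\nabla^*-\mathrm{pr}_1^*-\mathrm{pr}_2^*$ commutes with $\Phi$, and it embeds $\pi_iF(V)$ in $\pi_i\Map(V\otimes V,A[1])$ because $2$ is invertible. Hence $\Phi$ is the identity on every $\pi_iF(V)$. Since $F(V)$ is grouplike, $\Phi$ is an equivalence.
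\end{proof}

\begin{thebibliography}{HMS}

\bibitem[CHS]{CHS} D.~Calaque, R.~Haugseng and C.~Scheimbauer, \emph{The AKSZ construction in derived algebraic geometry as an extended topological field theory}, arXiv:2108.02473.

\bibitem[CG]{CG} K.~Costello and O.~Gwilliam, \emph{Factorization algebras in quantum field theory}, vol.~1, Cambridge University Press, 2017.

\bibitem[Et]{Et} P.~Etingof, \emph{Clifford and Weyl algebras in symmetric tensor categories}, arXiv:2607.16910.

\bibitem[FG]{FG} J.~Francis and D.~Gaitsgory, \emph{Chiral Koszul duality}, Selecta Math. \textbf{18} (2012).

\bibitem[FGK]{FGK} J.~Francis, O.~Gwilliam and R.~Kaipa, \emph{Quantization of Betti mapping stacks}, arXiv:2611.16137.

\bibitem[GH]{GH} O.~Gwilliam and R.~Haugseng, \emph{Linear Batalin-Vilkovisky quantization as a functor of $\infty$-categories}, Selecta Math. \textbf{24} (2018), arXiv:1608.01290.

\bibitem[H1]{Hmor} R.~Haugseng, \emph{The higher Morita category of $\E_n$-algebras}, Geom. Topol. \textbf{21} (2017), arXiv:1412.8459.

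\bibitem[H2]{Hspan} R.~Haugseng, \emph{Iterated spans and classical topological field theories}, Math. Z. \textbf{289} (2018).

\bibitem[H3]{Hrem} R.~Haugseng, \emph{Some remarks on higher Morita categories}, arXiv:2309.09761.

\bibitem[HMS]{HMS} R.~Haugseng, V.~Melani and P.~Safronov, \emph{Shifted coisotropic correspondences}, arXiv:1904.11312.

\bibitem[Kn]{Kn} B.~Knudsen, \emph{Higher enveloping algebras}, Geom. Topol. \textbf{22} (2018), arXiv:1605.01391.

\bibitem[HA]{HA} J.~Lurie, \emph{Higher Algebra}, 2017.

\bibitem[Mar]{Mar} N.~Markarian, \emph{Weyl $n$-algebras}, Comm. Math. Phys. \textbf{350} (2017).

\bibitem[Mat]{Mat} T.~Matsuoka, \emph{Koszul duality between $\E_n$-algebras and coalgebras in a filtered category}, arXiv:1409.6943.

\bibitem[PS]{PS} D.~Pavlov and J.~Scholbach, \emph{Admissibility and rectification of colored symmetric operads}, J. Topol. \textbf{11} (2018).

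\bibitem[Ra]{Rab} E.~Rabinovich, \emph{The Batalin-Vilkovisky formalism and the determinant line bundle}, arXiv:1908.10894.

\bibitem[Sa]{Saf} P.~Safronov, \emph{Braces and Poisson additivity}, Compos. Math. \textbf{154} (2018).

\bibitem[Sc]{Sch} C.~Scheimbauer, \emph{Factorization homology as a fully extended topological field theory}, Ph.D. thesis, ETH Z\"urich, 2014.

\bibitem[To]{To} B.~To\"en, \emph{Operations on derived moduli spaces of branes}, arXiv:1307.0405.

\end{thebibliography}

\end{document}
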